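\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\begin{document}

\title[Quantum curves for orbifold curves]{Quantum curves for the Gromov--Witten theory of all orbifold curves}
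\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct quantum curves for the stationary Gromov--Witten theory of every orbifold curve, of any genus. One of finite order exists exactly when the target is Fano, and we determine its least order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our aim is to find the quantum curve for the Gromov--Witten theory of an arbitrary one-dimensional target. For $\PP^1$ it was found by Dunin-Barkowski, Mulase, Norbury, Popolitov and Shadrin \cite{DMNPS}. They proved that an exponential generating function of the invariants is annihilated by
\[
e^{\hbar\frac{d}{dx}}+e^{-\hbar\frac{d}{dx}}-x .
\]
We show that a quantum curve exists for targets of every genus, with any orbifold points, and that the sign of the Euler characteristic decides whether its order can be finite.

\subsection{Quantum curves and target curves}

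The equation of \cite{DMNPS} was extended by Chen and Guo \cite{CG} to the line $\PP^1[r]$ with one orbifold point. Matrix difference equations were used for $\PP^1$ in \cite{Mar,DYZ}, and for lines with two orbifold points by Huang and Yang \cite{HY} and Alexandrov, Huang and Yang \cite{AHY}. Related spectral curves are quantized through the topological recursion in \cite{Wel}. All of these targets are toric. For Fano orbifold lines with three orbifold points, Milanov, Shen and Tseng \cite{MST} proved bilinear equations of ADE type.

For base curves of positive genus there is a quantum curve for simple Hurwitz numbers \cite{LMS}, which concerns a different generating function. The recent work \cite{GZ} treats positive genus of the \emph{spectral} curve, which is a different problem.

\subsection{Main theorem}

Let $C$ be a connected smooth projective orbifold curve with trivial generic stabilizer. Let $h$ be the genus of its coarse curve and $a_1,\dots,a_k\ge2$ the orders of its orbifold points. Put
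\[
\chi=2-2h-\sum_{\nu=1}^k\Bigl(1-\frac1{a_\nu}\Bigr),\qquad L=\operatorname{lcm}(1,a_1,\dots,a_k).
\]
The curve is \emph{Fano} if $\chi>0$. Let $\omega$ be the class of an ordinary point. The connected stationary invariants $\la\prod_{i=1}^n\tau_{b_i}(\omega)\ra^d_{g,n}$, with untwisted marked points, vanish unless $\sum b_i=2g-2+\chi d$. With $\tilde x=x+\hbar/2$, the \emph{wave function} $\Psi_C$ is defined by
\begin{equation}\label{eq:Psi}
\log\Psi_C=\frac{\tilde x-\tilde x\log\tilde x}{\hbar}
+\sum_{\substack{g,d\ge0\\ n\ge1}}\frac{q^d\hbar^{2g-2+n}}{n!}
\Bigl\langle\Bigl(-\sum_{b\ge0}\frac{b!\,\tau_b(\omega)}{\tilde x^{\,b+1}}\Bigr)^{n}\Bigr\rangle^d_{g,n}.
\end{equation}
For $C=\PP^1$ and $q=1$ this is the wave function of \cite{DMNPS}, by their Lemma~3.1.

Write $z=e^{\hbar\, d/dx}$. An \emph{equation} for $\Psi_C$ is a non-zero operator
\[
P=\sum_{j\ge0}P_j(x)z^j,\qquad P_j\in\C[x,\hbar^{\pm1}][[q]],\qquad \ord_qP_j\to\infty,
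\]
such that $P\Psi_C=0$. Its \emph{order} is its degree in $z$, possibly infinite. We call $P$ \emph{entire} if $(\ord_qP_j)/j\to\infty$, that is, if its symbol converges $q$-adically for all $z$.

Two more objects enter the theorem. First, fix an ordinary point of $C$. Consider the connected covers of the coarse curve, of genus $g$ and degree $d$, that have profile $(a_\nu,\dots,a_\nu)$ over the $\nu$-th orbifold point and are otherwise branched only over the fixed point. Mark a subset of the fibre over the fixed point that contains all ramification points of this fibre. Let $H_{g,d}(\mu)$ be the automorphism-weighted number of such marked covers in which the ramification indices of the marked points form the partition $\mu$. Set
\begin{equation}\label{eq:U}
U_C(z,\hbar)=\sum_{g,d}\ \sum_{\mu\ne\emptyset}(-1)^{\ell(\mu)-1}|\mu|\,H_{g,d}(\mu)\,q^d\,\hbar^{2g-1+\ell(\mu)}z^{|\mu|}.
\end{equation}

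Second, let $\chi>0$. Then the numbers
\[
\la\alpha_m,\alpha_n\ra=2-k+\#\{\nu: a_\nu\mid m-n\},\qquad m,n\in\Z,
\]
are the inner products of roots $\alpha_n$ that generate the root lattice of a simply-laced semisimple Lie algebra $\fg$. Let $\varpi$ be the weight with $\la\varpi,\alpha_n\ra=1$ for all $n$. Let $D_C$ be the $\fg[u]$-module generated by an extremal vector of weight $-\varpi$ in a level one integrable representation of $\widehat\fg$. It is a finite-dimensional Demazure module.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $C$ be any orbifold curve as above.
\begin{enumerate}
\item[(i)] The wave function satisfies
\begin{equation}\label{eq:QC}
\Bigl[e^{-\hbar\frac d{dx}}+U_C\bigl(e^{\hbar\frac d{dx}},\hbar\bigr)-x\Bigr]\Psi_C=0 .
\end{equation}
\item[(ii)] The wave function has an entire equation.
\item[(iii)] It has an equation of finite order if and only if $C$ is Fano. In that case the least order is $\dim D_C$, and it is attained by an operator that is polynomial in $x$, $q$ and $\hbar$.
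\item[(iv)] If $C$ is an elliptic curve, then
\begin{equation}\label{eq:theta}
\sum_{j\in\Z}(-1)^jq^{j(j+1)/2}\,x^j\,\Psi_C(x+j\hbar)=0 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The series \eqref{eq:U} has no negative powers of $\hbar$, so \eqref{eq:QC} quantizes the curve $x=z^{-1}+U_C(z,0)$. For $\PP^1[r]$ only the cyclic cover contributes, and $U_C=q^rz^r$. This recovers the equations of \cite{DMNPS} and \cite{CG}. For a smooth curve of genus $h$,
\[
U_C=q\hbar^{2h}z+(4^h-1)\,q^2\hbar^{4h-2}(z-\hbar z^2)+O(q^3).
\]
\end{remark}

\begin{remark}
The least order for the line with orbifold points of orders $r,s\geq1$ is $\binom{(r+s)/e}{r/e}^{e}$, where $e=\gcd(r,s)$. It is $9$ for the orders $(2,2,2)$, and it exceeds $6\cdot10^9$ for $(2,3,5)$. See Section~\ref{sec:examples}.
\end{remark}

\begin{remark}
An equation of the shape \eqref{eq:QC} exists for formal reasons, so the content of (i) is the formula \eqref{eq:U}. Its coefficient of $z^j$ is a priori divisible only by $q^j$, and (ii) requires a different argument. For $\chi\le0$ that argument gives existence only: it yields no closed formula and no control of the powers of $\hbar$. We do not treat twisted insertions, or the part of the main theorem of \cite{DMNPS} that concerns the topological recursion.
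\end{remark}

\subsection{Partitions, poles and vertex operators}

As in \cite{DMNPS}, we begin by writing $\Psi_C$ as a sum over partitions. Part (i) then comes from passing to the variable $z$, in the spirit of the Laplace transform method of \cite{Wel,HS}. Part (iv) comes from a free-fermion product, as in \cite{Ok}.

For (ii) and (iii) we study the poles of the sum over partitions, which is a partition function of charged particles on $\Z$. Its polar parts are correlators of lattice vertex operators, and these correlators solve a discrete Riemann--Hilbert problem that is invariant under translation. Cancelling poles in sums over partitions is the idea behind Nekrasov's $qq$-characters \cite{Nek}. Deriving a difference equation from a discrete Riemann--Hilbert problem goes back, for the Plancherel measure, to Borodin \cite{Bor}. The passage from an infinite system to one scalar equation adapts an approximation argument from the theory of Fr\'echet--Stein algebras \cite{ST}.

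\subsection{Organization of the paper}

Section~\ref{sec:hurwitz} gives the sum over partitions and proves (i). Section~\ref{sec:gas} converts it into a lattice gas and proves (iv). The Riemann--Hilbert problem is studied in Section~\ref{sec:RH}. We prove (ii) in Section~\ref{sec:entire} and (iii) in Section~\ref{sec:order}.

\section{The wave function in terms of Hurwitz numbers}\label{sec:hurwitz}

Put $a_0=1$, $m_0=2-2h-k$, and $m_\nu=1$ for $1\le\nu\le k$. Let $s^{(a)}_\lambda$ be the value of the Schur function $s_\lambda$ at the power sums $p_r=\delta_{r,a}$. In particular $s_\lambda^{(1)}=\dim\lambda/|\lambda|!$. Define
\[
\sw(\lambda)=\prod_{\nu=0}^k\bigl(s^{(a_\nu)}_\lambda\bigr)^{m_\nu}.
\]
This weight vanishes unless $L$ divides $|\lambda|$. Let $\Psi_0$ be the value of $\Psi_C$ at $q=0$.

\begin{proposition}\label{prop:sum}
We have $z^{-1}\Psi_0=x\Psi_0$ and $\Psi_C=\Psi_0X/Z$, where
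\[
Z=\sum_\lambda(q\hbar^{-\chi})^{|\lambda|}\sw(\lambda),\qquad
X=\sum_\lambda(q\hbar^{-\chi})^{|\lambda|}\sw(\lambda)\prod_{i\ge1}\frac{x+(i-\lambda_i)\hbar}{x+i\hbar}.
\]
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:sum}}

Degenerate $C$ to its coarse curve with a cap $\PP^1[a_\nu]$ attached at each orbifold point, keeping all insertions on the coarse curve. We apply the degeneration formula \cite{AF}, as in \cite{TY}.

A connected relative map to $(\PP^1[a],\infty)$ of genus $g$, degree $d$ and profile $\eta$, with no other markings, has $a\mid d$. The virtual dimension is $2g-2+\ell(\eta)+d/a$. For stable maps it vanishes only if $g=0$ and $\eta=(a)$. The moduli space is then one unobstructed point, the cyclic cover, with $a$ automorphisms. So the disconnected cap invariant is $1/(a^mm!)$ for $\eta=(a^m)$, which cancels the gluing factor, and it is zero for other $\eta$. Hence the disconnected invariants of $C$ are those of the coarse curve relative to the profiles $\eta^\nu=(a_\nu,\dots,a_\nu)$.

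By the Gromov--Witten/Hurwitz correspondence \cite{OP}, these relative invariants in degree $d$ are
\[
\sum_{\lambda\vdash d}\Bigl(\frac{\dim\lambda}{d!}\Bigr)^{2-2h}\prod_{\nu=1}^k\mathbf f_{\eta^\nu}(\lambda)\prod_{i=1}^n\frac{\mathbf p_{b_i+1}(\lambda)}{(b_i+1)!}.
\]
Here $\mathbf f_\eta(\lambda)$ is the scalar by which the sum of the conjugacy class $\eta$ acts in the representation $\lambda$, and
\[
\mathbf p_r(\lambda)=\sum_{i\ge1}\Bigl[(\lambda_i-i+\tfrac12)^r-(-i+\tfrac12)^r\Bigr]+(1-2^{-r})\zeta(-r).
\]
We have $\mathbf f_{\eta^\nu}(\lambda)=s_\lambda^{(a_\nu)}/s_\lambda^{(1)}$, so the first two factors give $\sw(\lambda)$. Also $2g-2+n=\sum(b_i+1)-\chi d$. Exponentiating \eqref{eq:Psi}, and restoring the terms with $n=0$ through the factor $Z$, we get
\[
Z\Psi_C=e^{(\tilde x-\tilde x\log\tilde x)/\hbar}\sum_\lambda(q\hbar^{-\chi})^{|\lambda|}\sw(\lambda)\exp\Bigl(-\sum_{r\ge1}\frac{\hbar^r\mathbf p_r(\lambda)}{r\,\tilde x^r}\Bigr).
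\]
The term $\lambda=\emptyset$ is $\Psi_0$. Up to a factor independent of $x$, it is the Stirling series of $\hbar^{-x/\hbar}/\Gamma(x/\hbar+1)$, so $z^{-1}\Psi_0=x\Psi_0$. Dividing the other terms by $\Psi_0$ gives $X$. \qed

\subsection{Proof of Theorem~\ref{thm:main}(i)}

For $\lambda\vdash d$, the formulas of Okounkov and Olshanski \cite[Theorems 8.1 and 12.1]{OO} give
\[
\prod_{i\ge1}\frac{x+(i-\lambda_i)\hbar}{x+i\hbar}
=\sum_{m=0}^d\frac{d!}{(d-m)!}\,\frac{\dim(\lambda/1^m)}{\dim\lambda}\,\frac{(-\hbar)^m}{(x+\hbar)\cdots(x+m\hbar)} .
\]
Multiply by $\Psi_0$ and use $z^m\Psi_0=\Psi_0/((x+\hbar)\cdots(x+m\hbar))$. By the coproduct formula for Schur functions, the result is
\[
\frac{d!}{\dim\lambda}\,s_\lambda\big|_{p_r=\delta_{r,1}-(\hbar z)^r}\,\Psi_0
=\sum_{\eta\vdash d}\mathbf f_\eta(\lambda)\prod_i\bigl(\delta_{\eta_i,1}-(\hbar z)^{\eta_i}\bigr)\,\Psi_0 .
\]
By Frobenius' formula, $\sum_{\lambda\vdash d}\sw(\lambda)\mathbf f_\eta(\lambda)$ counts the possibly disconnected covers with profiles $\eta^1,\dots,\eta^k,\eta$. Expanding the product over $i$ amounts to marking a subset of the parts of $\eta$ that contains all parts larger than $1$. The Riemann--Hurwitz formula reads $2g-2=|\mu|-\ell(\mu)-\chi d$. Therefore $Z\Psi_C=f(z)\Psi_0$, where
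\[
\log f(z)=\sum_{g,d,\mu}(-1)^{\ell(\mu)}H_{g,d}(\mu)\,q^d\hbar^{2g-2+\ell(\mu)}z^{|\mu|}.
\]
Thus $U_C=-\hbar zf'/f$. Since $zx=(x+\hbar)z$, we have $f(z)(z^{-1}-x)=(z^{-1}+U_C-x)f(z)$. Apply this to $\Psi_0$. \qed

\section{Reduction to a lattice gas}\label{sec:gas}

\subsection{Change of variables}

Put $y=-x/\hbar$, and let $t$ satisfy $t^{2L}=q^L(-\hbar)^{-\chi L}$. Let $\cR$ be the ring of rational functions of $y$ with poles only at integers, and let $\cO=\C[y][[t]]$. The operator $-\hbar z$ sends $\Psi_0R$ to $\Psi_0\,\sz R$, where
\[
(\sz R)(y)=\frac{R(y-1)}{y-1},\qquad(\sz^{-1}R)(y)=yR(y+1).
\]

We will see that $X\in\cR[[t^{2L}]]$. Specializing $\hbar$ to a generic number turns an equation for $\Psi_C$ into a relation $\sum P_j\sz^jX=0$ with $P_j\in\cO$. Conversely, such a relation splits according to the exponent of $t$ modulo $2L$, and any non-zero part gives an equation for $\Psi_C$. Both passages preserve entireness and do not raise the order. So it suffices to study $X$.

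\subsection{Charges and weights}

Take orthogonal vectors $e_{\nu,\rho}$, for $0\le\nu\le k$ and $\rho\in\Z/a_\nu$, with $\la e_{\nu,\rho},e_{\nu,\rho}\ra=m_\nu$. Let $\Lambda$ be the lattice generated by the vectors $\alpha_n=\sum_\nu e_{\nu,n}$, $n\in\Z$. Put
\[
B(s)=\la\alpha_{n+s},\alpha_n\ra=\sum_{a_\nu\mid s}m_\nu,\qquad\text{so that}\quad B(0)=2-2h .
\]
The \emph{level} is the homomorphism $\lev\colon\Lambda\to\Z$ with $\lev\alpha_n=1$. If $\gamma=\sum\gamma_{\nu,\rho}e_{\nu,\rho}$ has level $i$, then
\begin{equation}\label{eq:norm}
\la\gamma,\gamma\ra=\chi i^2+\sum_{\nu\ge1}\sum_\rho\Bigl(\gamma_{\nu,\rho}-\frac i{a_\nu}\Bigr)^2 .
\end{equation}
Define $\beta_j\in\Lambda$, for $j\in\Z$, by $\beta_0=0$ and $\beta_j-\beta_{j-1}=\alpha_j$.

Let $\kappa$ be the bimultiplicative sign with $\kappa(e_{\nu,\rho},e_{\nu,\rho'})=-1$ for $0\le\rho<\rho'<a_\nu$, and $\kappa=1$ on all other pairs of basis vectors. Then $\kappa(\alpha_n,\alpha_n)=1$ and $\kappa(\alpha_n,\alpha_m)\kappa(\alpha_m,\alpha_n)=(-1)^{B(n-m)}$. Hence
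\[
I(n,m)=\kappa(\alpha_n,\alpha_m)(n-m)^{B(n-m)},\qquad n\ne m,
\]
is symmetric. Put $\epsilon_n=1$ for $n\ge1$ and $\epsilon_n=-1$ for $n\le0$. Let $c_n=b_n^{\epsilon_n}$, where
\[
b_n=t^{2n-1}\prod_{s=1}^{n-1}s^{-B(s)}\quad(n\ge1),\qquad
b_n=t^{2n-1}\prod_{s=n}^{-1}s^{B(s)}\quad(n\le0).
\]
Thus $c_n\in\C^*t^{|2n-1|}$, $c_0=c_1=t$, and
\begin{equation}\label{eq:ratio}
c_{n+1}=\bigl(t^2n^{-B(n)}\bigr)^{\epsilon_n}c_n\qquad(n\ne0).
\end{equation}
For a finite set $S\subset\Z$ define
\begin{gather*}
\gamma(S)=\sum_{n\in S}\epsilon_n\alpha_n,\qquad Q(S)=\prod_{n\in S}(y-n)^{-\epsilon_n},\\
w(S)=\prod_{n\in S}c_n\prod_{\{m,n\}\subset S}I(m,n)^{\epsilon_m\epsilon_n}.
\end{gather*}

\begin{lemma}\label{lem:gas}
For each $j\in\Z$ there is $C_j\in\C^*t^{j^2}$, with $C_0=1$, such that
\[
\sum_{\gamma(S)=\beta_j}w(S)Q(S)=C_j\,\sz^jX .
\]
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:gas}}

For a partition $\mu$, let $S_j(\mu)$ be the symmetric difference of $\{\mu_i-i+1+j\}_{i\ge1}$ and $\Z_{\le0}$. This is a bijection from partitions to finite sets $S$ with $\lev\gamma(S)=j$.

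Let $\mu$ be the transpose of $\lambda$. Then $\sw(\lambda)=(-1)^{\chi|\mu|}\sw(\mu)$, and the set $\{i-\lambda_i\}$ is the complement of $\{\mu_i-i+1\}$ in $\Z$. It follows that
\[
\sz^jX=\sum_\mu t^{2|\mu|}\sw(\mu)\,Q(S_j(\mu)),
\]
first for $j=0$ and then for all $j$ by translation. Put $C_j=w(S_j(\emptyset))$ and $S=S_j(\mu)$. We must show that $t^{2|\mu|}\sw(\mu)$ equals $w(S)/C_j$ if $\gamma(S)=\beta_j$, and vanishes otherwise.

Take a large multiple $N$ of $2L$, and let $M$ consist of the $N+j$ numbers $\mu_i-i+1+j$ that exceed $-N$. Let $a=a_\nu$. By the Jacobi--Trudi formula, $s^{(a)}_\mu$ is a determinant with rows indexed by $l=n+N-1$, $n\in M$, and columns indexed by $0\le c<N+j$. Its entry is the coefficient of $u^{l-c}$ in $e^{u^a/a}$. This is zero unless $l\equiv c\pmod a$, and then it equals
\[
\prod_{0\le c'<c,\ c'\equiv c}(l-c')\Big/\prod_{1\le s\le l,\ a\mid s}s .
\]
So the determinant vanishes unless $M$ has as many elements in each class modulo $a$ as it has for $\mu=\emptyset$. These conditions for all $\nu$ say that $\gamma(S)=\beta_j$.

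When they hold, the determinant is a product of Vandermonde determinants, one for each class, divided by the denominators above. Sorting the rows into classes contributes, up to a constant, the product of $\kappa(e_{\nu,n},e_{\nu,m})$ over the pairs $n>m$ in $M$. Multiplying over $\nu$, we find that $t^{2|\mu|}\sw(\mu)$ is proportional, with a factor independent of $\mu$, to
\[
\prod_{\{m,n\}\subset M}I(m,n)\ \prod_{n\in M}\Bigl(t^{2n-1}\prod_{s=1}^{n+N-1}s^{-B(s)}\Bigr).
\]
The indicator function of $M$ is that of $(-N,0]$ plus $\sum_{n\in S}\epsilon_n\delta_n$. Moreover
\[
t^{2n-1}\prod_{s=1}^{n+N-1}s^{-B(s)}\prod_{-N<m\le0,\ m\ne n}I(n,m)=b_n ,
\]
where the signs $\kappa$ cancel because $2L\mid N$. Hence the expression is proportional to $w(S)$. The case $\mu=\emptyset$ fixes the constant. \qed

\subsection{Proof of Theorem~\ref{thm:main}(iv)}

For an elliptic curve, $I=1$, $c_n=t^{|2n-1|}$, $C_j=t^{j^2}$ and $t^2=q$, and $\gamma(S)$ is determined by its level. By Lemma~\ref{lem:gas},
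\[
\sum_{j\in\Z}\zeta^jt^{j^2}\sz^jX=\prod_{n\in\Z}\Bigl(1+t^{|2n-1|}\Bigl(\frac{\zeta}{y-n}\Bigr)^{\epsilon_n}\Bigr).
\]
Both sides converge $t$-adically at $\zeta=-ty$, where the factor $n=0$ vanishes. Since $(-y)^j\sz^j$ corresponds to $(-x)^jz^j$, this gives \eqref{eq:theta}. \qed

\section{A discrete Riemann--Hilbert problem}\label{sec:RH}

\subsection{Vertex operators}

Let $V$ be the tensor product of the group algebra of $\Lambda$, with basis $e^\gamma$, and the polynomial ring in symbols $\xi(-r)$, where $r\ge1$ and the symbols are linear in $\xi\in\Lambda\otimes\C$. Put $v_0=e^0$ and $\deg\xi(-r)=r$. A monomial $p\,e^\gamma$ has \emph{charge} $\gamma$, \emph{level} $\lev\gamma$ and \emph{weight}
\[
\deg p+\tfrac12\la\gamma,\gamma\ra-\lev\gamma\in\Z .
\]
For $\alpha=\pm\alpha_n$ define $Y_\alpha(u)\colon V\to V((u))$ by
\begin{multline}\label{eq:Y}
Y_\alpha(u)(p\,e^\gamma)=\kappa(\gamma,\alpha)\,u^{\la\gamma,\alpha\ra-\lev\alpha}
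\exp\Bigl(\sum_{r\ge1}\frac{\alpha(-r)u^r}{r}\Bigr)\\
\times p\bigl(\xi(-r)-\la\xi,\alpha\ra u^{-r}\bigr)\,e^{\gamma+\alpha}.
\end{multline}
Its coefficient of $u^s$ raises the weight by $1-h+s$. Let $\pi$ denote the polar part in $u$, and let $Y^-_\alpha$ be the polar part of $Y_\alpha$. We call the coefficients of the $Y^-_\alpha$ the \emph{polar modes}, and we abbreviate $Y_n=Y_{\epsilon_n\alpha_n}$.

Let $W=\bigoplus_{i\ge0}W_i$, where $W_i$ is spanned by the monomials of level $i$ and weight at most $0$. By \eqref{eq:norm}, each $W_i$ is finite-dimensional and $W_0=\C v_0$. If $\chi>0$, then $W$ itself is finite-dimensional. For $v\in W$ put
\[
G_nv=\sum_{m\ge0}(-c_n)^m(\pi Y_n)^mv=v-c_nY_n^-v+\cdots .
\]

\begin{lemma}\label{lem:G}
Every term of $G_nv$ has its coefficients in $W$, and $(1+c_nY_n)G_nv$ is regular at $u=0$. If $h=0$, then $G_n=\exp(-c_nY_n^-)$.
\end{lemma}

\begin{proof}
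Regularity follows from $G_nv=v-c_n\pi(Y_nG_nv)$. Note also that $Y_n^-v_0=0$ for $n\le0$.

Let $h\ge1$. For $m\ge1$, the coefficients of $(\pi Y_n)^mv$ have negative weight. There are no vectors of negative weight at level $0$, so the level never becomes negative.

Let $h=0$, and write $Y=Y_n$. The polar modes do not raise the weight, so they preserve $W$. By \eqref{eq:Y}, $Y(u)Y(u')$ is $(u-u')^2$ times a normally ordered product, symmetric in $u$ and $u'$. So the coefficients of $Y$ commute and $Y^2=0$. Hence the regular operator $(Y-Y^-)^{m+1}$ equals $(-Y^-)^{m+1}+(m+1)Y(-Y^-)^m$. Taking polar parts gives, by induction, $(\pi Y)^mv=(Y^-)^mv/m!$.
\end{proof}

Let $D$ be the smallest subspace that contains $v_0$ and is stable under all polar modes. It is graded by the level, and $D\subset W$ by Lemma~\ref{lem:G}.

\subsection{Sections}

\begin{definition}
A \emph{section} is a linear map $\psi\colon W\to\cR[[t]]$ such that $\psi(G_nv)$, with $u=y-n$, is regular at $y=n$ for all $n\in\Z$ and $v\in W$.
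\end{definition}

The series $\psi(G_nv)$ converges $t$-adically, and regularity is meant for each coefficient of $t$. Sections form an $\cO$-module. We write $[\psi]_+\colon W\to\cO$ for the polynomial part of $\psi$ in $y$.

Our basic sections are correlators of the gas. For a finite set $S$, let $v\mapsto v[S]$ be the ring homomorphism $V\to\cR$ given by
\begin{align*}
e^\gamma[S]&=\prod_{n\in S}\bigl(\kappa(\gamma,\alpha_n)(y-n)^{\la\gamma,\alpha_n\ra}\bigr)^{\epsilon_n},\\
\xi(-r)[S]&=-\sum_{n\in S}\epsilon_n\la\xi,\alpha_n\ra(y-n)^{-r}.
\end{align*}
For $v$ of charge $\gamma$ and $j\in\Z$, put
\[
\phi_j(v)=\sum_{\gamma(S)=\beta_j-\gamma}w(S)\,Q(S)\,v[S].
\]
By Lemma~\ref{lem:gas}, and because only $S=\emptyset$ contributes modulo $t$,
\begin{equation}\label{eq:phi}
\phi_j(v_0)=C_j\,\sz^jX,\qquad\phi_j(e^{\beta_i})\equiv\delta_{ij}\pmod t .
\end{equation}

Next we describe translation. Let $\sigma$ be the isometry $e_{\nu,\rho}\mapsto e_{\nu,\rho+1}$, so that $\sigma\alpha_n=\alpha_{n+1}$. Put $\delta(\gamma)=\sum_{\nu\ge1}\gamma_{\nu,a_\nu-1}$ and $\varsigma(\gamma)=(-1)^{\delta(\gamma)(\lev\gamma+1)}$. Define
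\[
T(y)(p\,e^\gamma)=\varsigma(\gamma)\,t^{2\lev\gamma}\,y^{1-\la\gamma,\alpha_0\ra}\,
p\bigl((\sigma\xi)(-r)+\la\xi,\alpha_0\ra y^{-r}\bigr)\,e^{\sigma\gamma}.
\]
This operator preserves each $W_i$, and $T(y)v_0=yv_0$. If $T(y)v=\sum f_m(y)v_m$ with $v_m\in W$, set
\[
(\Theta\psi)(v)(y)=\sum_m f_m(y)\,\psi(v_m)(y+1).
\]
In particular $(\Theta\psi)(v_0)=\sz^{-1}\psi(v_0)$.

\begin{proposition}\label{prop:RH}
\leavevmode
\begin{enumerate}
\item[(a)] Each $\phi_j$ is a section.
\item[(b)] Every linear map $W\to\cO$ is the polynomial part of a unique section $\psi$. If the map is supported on $W_i$, then $\psi(W_{i'})$ is divisible by $t^{|i-i'|}$.
\item[(c)] The kernel of a section is stable under the polar modes. In particular, a section that vanishes on $v_0$ vanishes on $D$.
\item[(d)] If $\psi$ is a section, so is $\Theta\psi$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:RH}}

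(a) Fix $j$, and let $F_v(S)$ be the summand of $\phi_j(v)$, taken to be zero if the charges do not match. Let $n\notin S$, $u=y-n$ and $\alpha=\epsilon_n\alpha_n$. Then
\[
\Bigl(e^\alpha\exp\sum_{r\ge1}\frac{\alpha(-r)u^r}r\Bigr)[S]=\prod_{m\in S}I(n,m)^{\epsilon_n\epsilon_m}=\frac{w(S\cup\{n\})}{c_n\,w(S)} .
\]
The other factors in \eqref{eq:Y} record the change of $Q(S)\,v[S]$ when $n$ is added to $S$. Hence $F_v(S\cup\{n\})=F_{c_nY_nv}(S)$, and
\[
\phi_j(G_nv)=\sum_{S\not\ni n}F_{(1+c_nY_n)G_nv}(S).
\]
Every summand is regular at $y=n$, by Lemma~\ref{lem:G}.

\smallskip
(b) A map $\psi$ is a section with polynomial part $p$ if and only if
\[
\psi(v)=p(v)-\sum_{n\in\Z}\bigl(\text{polar part at $y=n$ of }\psi(G_nv-v)\bigr)
\]
for all $v$. The $m$-th term of $G_n-1$ changes the level by $\pm m$ and is divisible by $t^{m|2n-1|}$. So the right-hand side is a $t$-adic contraction in $\psi$, and it preserves the stated divisibility.

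\smallskip
(c) Let $\psi(v)=0$, let $\alpha=\pm\alpha_\rho$, and write $Y^-_\alpha v=\sum_{s\ge1}u^{-s}v_s$. There are infinitely many $n$ with $\epsilon_n\alpha_n=\alpha$. For each of them, the series
\[
-c_n^{-1}\psi(G_nv)\equiv\sum_s(y-n)^{-s}\psi(v_s)\pmod{t^{|2n-1|}}
\]
is regular at $y=n$. Fix a power of $t$, and let $f_s\in\cR$ be its coefficient in $\psi(v_s)$. Suppose $s$ is the largest index with $f_s\neq0$. For large $|n|$ all these rational functions are regular at $n$, so $f_s(n)=0$. This holds for infinitely many $n$, a contradiction. Thus $\psi(v_s)=0$ for all $s$.

\smallskip
(d) The definition of $\kappa$ gives, for $\gamma,\gamma'\in\Lambda$,
\[
\kappa(\sigma\gamma,\sigma\gamma')=(-1)^{\delta(\gamma)\lev\gamma'+\delta(\gamma')\lev\gamma}\,\kappa(\gamma,\gamma').
\]
Hence, for $\alpha=\pm\alpha_n$,
\begin{equation}\label{eq:sign}
\kappa(\gamma,\alpha)\,\varsigma(\gamma+\alpha)=\kappa(\sigma\gamma,\sigma\alpha)\,\varsigma(\gamma).
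\end{equation}
The substitution in $T(y)$ turns the exponential in \eqref{eq:Y} into the one for $\sigma\alpha$, multiplied by $(1-u/y)^{-\la\alpha,\alpha_0\ra}$. Together with \eqref{eq:sign} this gives
\begin{equation}\label{eq:inter}
T(y)Y_\alpha(u)=t^{2\lev\alpha}(y-u)^{-\la\alpha,\alpha_0\ra}\,Y_{\sigma\alpha}(u)T(y),
\end{equation}
expanded in powers of $u/y$.

We claim that for every $n$ there is an operator $K_n$, regular at $u=0$, with
\begin{equation}\label{eq:K}
(1+c_{n+1}Y_{n+1})\,T(n+u)=K_n\,(1+c_nY_n).
\end{equation}
For $n\ne0$ take $K_n=T(n+u)$, and use \eqref{eq:inter} and \eqref{eq:ratio}. For $n=0$ take $K_0=c_1Y_1T(u)$. The negative powers of $u$ cancel:
\[
K_0(p\,e^\gamma)=\kappa(\sigma\gamma,\alpha_1)\varsigma(\gamma)\,t^{2\lev\gamma+1}\exp\Bigl(\sum_{r\ge1}\frac{\alpha_1(-r)u^r}{r}\Bigr)\,\sigma(p)\,e^{\sigma\gamma+\alpha_1}.
\]
From this formula and \eqref{eq:sign} we get $K_0\,c_0Y_0=T(u)$, which proves \eqref{eq:K} for $n=0$.

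Now let $v\in W$. Extend $G_{n+1}$ linearly over Laurent series in $u$. It is unipotent with respect to the level, so we can write
\[
T(n+u)G_nv=G_{n+1}v'.
\]
The components of $v'$ in the various levels tend to zero $t$-adically, and they are finite in number if $n+1\le0$. By \eqref{eq:K} and Lemma~\ref{lem:G}, the vector $(1+c_{n+1}Y_{n+1})G_{n+1}v'$ is regular. The operator $(1+c_{n+1}Y_{n+1})G_{n+1}$ is regular, and it is the identity plus terms that move the level in the direction $\epsilon_{n+1}$. By induction on the level in that direction, $v'$ is regular. Finally, $(\Theta\psi)(G_nv)$ at $y=n+u$ is $\psi(G_{n+1}v')$ at $y=n+1+u$, which is regular. \qed

\section{The entire quantum curve}\label{sec:entire}

We first show that $X$ is a component of a solution of a first-order system whose matrix is $t$-adically compact. We then eliminate the other components.

\subsection{The Lax matrix}

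Choose a basis $v_0,v_1,\dots$ of $W$, where $v_m$ is homogeneous of level $\ell_m$.

\begin{proposition}\label{prop:lax}
There are $X_m\in\cR[[t]]$, with $X_0=X$, and $A_{mm'}\in t^{\ell_m+\ell_{m'}}\cO$ such that
\[
\sz^{-1}X_m=\sum_{m'}A_{mm'}X_{m'} .
\]
\end{proposition}

\begin{proof}
Let $\psi_0=\phi_0$. For $m\ge1$, let $\psi_m$ be the section whose polynomial part is the dual basis vector $v_m^*$. Then $\psi_m(v_{m'})$ is congruent to $\delta_{mm'}$ modulo $t$ and is divisible by $t^{|\ell_m-\ell_{m'}|}$. For $m\ge1$ this follows from Proposition~\ref{prop:RH}(b). For $m=0$ it holds because $W_0=\C v_0$ and a set $S$ contributing at level $i$ has at least $i$ elements.

The map $(p_m)\mapsto[\sum p_m\psi_m]_+$ on sequences in $\cO$ is therefore the identity modulo $t$, so it is bijective. For each $c\geq0$ it preserves the sequences whose $m$-th term is divisible by $t^{c+\ell_m}$, and hence so does its inverse. By Proposition~\ref{prop:RH}(b) and (d), we can write $\Theta\psi_m=\sum A_{mm'}\psi_{m'}$. The value $(\Theta\psi_m)(v_{m'})$ is divisible by $t^{2\ell_{m'}+|\ell_m-\ell_{m'}|}$, hence by $t^{\ell_m+\ell_{m'}}$, and so is $A_{mm'}$. Evaluate on $v_0$ and put $X_m=\psi_m(v_0)$.
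\end{proof}

\subsection{An approximation lemma}

For $r\in\Z$, let $E_r$ be the ring of series $P=\sum_{j\ge0}P_j\sz^j$ with $P_j\in\cO[t^{-1}]$ and $\ord_tP_j-rj\to\infty$. The multiplication is determined by $\sz y=(y-1)\sz$. The ring is complete for the norm
\[
|P|_r=\max_j2^{\,rj-\ord_tP_j},
\]
and these norms increase with $r$. The unit ball $E_r^\circ$ is $t$-adically complete, and $E_r^\circ/t$ is a skew polynomial ring over $\C[y]$. Hence $E_r^\circ$ is left Noetherian. The entire operators are the elements of $\bigcap_rE_r$.

\begin{lemma}\label{lem:dense}
Let $N$ be a finite matrix over $E_{r+1}$. The rows $G$ over $E_{r+1}$ with $GN=0$ are dense among the rows $G$ over $E_r$ with $GN=0$.
\end{lemma}

\begin{proof}
Call a row or matrix integral if its entries lie in $E^\circ_{r+1}$. We may assume that $N$ is integral. Put $\zeta=t^{r+1}\sz$, and let $M$ be the cokernel of right multiplication by $N$ on integral rows. Since $\zeta E^\circ_{r+1}=E^\circ_{r+1}\zeta$, the kernels of the powers of $\zeta$ on $M$ are submodules. They stabilize at some power $\zeta^c$.

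Let $GN=0$ over $E_r$. Write $G=G_n+(\zeta/t)^nG_n'$, where $G_n$ has degree less than $n$ in $\sz$. Then $|G'_n|_r\to0$ and $|t^nG_n|_{r+1}\to0$. Choose $e_n\to\infty$ such that $t^{n-e_n}G_n$ is integral. The row $u_n=t^{-e_n}G'_nN$ satisfies
\[
\zeta^nu_n=-t^{n-e_n}G_nN .
\]
So $u_n$ is integral and its class in $M$ is killed by $\zeta^n$. Therefore $\zeta^cu_n=B_nN$ for some integral row $B_n$. For $n\ge c$, the row
\[
\widetilde G_n=G_n+t^{e_n-n}\zeta^{n-c}B_n
\]
is defined over $E_{r+1}$ and satisfies $\widetilde G_nN=0$. Finally, $|\widetilde G_n-G|_r\le\max(|G_n'|_r,2^{c-e_n})$, which tends to zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(ii)}

Let $\cK_r$ be the complete normed space of pairs $(P,G)$, where $P\in E_r$, $G=(G_m)$ is a row over $E_r$ with entries tending to zero, and
\begin{equation}\label{eq:elim}
G\,(1-\sz A)=(P,0,0,\dots).
\end{equation}

By Proposition~\ref{prop:lax}, we can remove a finite set of indices, including $0$, so that the remaining block of $\sz A$ has $|\cdot|_{r+1}<1$. The equations \eqref{eq:elim} for the remaining indices then express the remaining $G_m$ through the removed ones, by a geometric series over $E_{r+1}$. What is left is a finite linear system over $E_{r+1}$, and the same reduction is valid over $E_r$. By Lemma~\ref{lem:dense}, $\cK_{r+1}$ is dense in $\cK_r$.

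Since $|\sz A|_{-1}<1$, the space $\cK_{-1}$ contains a pair $k_{-1}$ with $P=1$. Choose successively $k_{r+1}\in\cK_{r+1}$ with $|k_{r+1}-k_r|_r<2^{-r-2}$. This sequence converges in every $\cK_r$ to a pair $(P,G)$. The operator $P$ is entire, and it is non-zero because $|P-1|_{-1}<1$.

The ring $E_0$ acts continuously on $\cR((t))$, and the column $(X_m)$ is bounded and annihilated by $1-\sz A$. Applying \eqref{eq:elim} to this column gives $PX=0$. Multiplying $P$ by a power of $t$ puts its coefficients in $\cO$. \qed

\section{The order of the quantum curve}\label{sec:order}

Put $\F=\C(y)((t))$. By \eqref{eq:phi} and Proposition~\ref{prop:RH}(c), a finite relation with $P_j\in\cO$ propagates from $v_0$ to $D$:
\begin{equation}\label{eq:prop}
\sum_jP_j\sz^jX=0\quad\Longrightarrow\quad\sum_jP_jC_j^{-1}\phi_j\big|_D=0 .
\end{equation}

\subsection{Targets that are not Fano}

Let $\chi\le0$. For $i\ge0$,
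\[
\la\beta_i,\alpha_{i+1}\ra=\sum_{s=1}^iB(s)=m_0i+\sum_{\nu\ge1}\Bigl\lfloor\frac i{a_\nu}\Bigr\rfloor\le\chi i\le0 .
\]
By \eqref{eq:Y}, the series $Y_{\alpha_{i+1}}e^{\beta_i}$ therefore has a pole, with leading coefficient $\pm e^{\beta_{i+1}}$. So $e^{\beta_i}\in D$ for all $i\ge0$. By \eqref{eq:phi}, the matrix $(\phi_j(e^{\beta_i}))_{0\le i,j\le R}$ is invertible over $\F$ for every $R$. Hence \eqref{eq:prop} forces all $P_j$ to vanish, and there is no equation of finite order.

\subsection{Fano targets: the upper bound}

From now on let $\chi>0$, so that $h=0$. By \eqref{eq:norm}, $\Lambda$ is positive definite. It is generated by vectors of norm $2$, so it is the root lattice of a simply-laced semisimple Lie algebra $\fg$. The vector $\varpi=\beta_L/(L\chi)$ satisfies $\la\varpi,\gamma\ra=\lev\gamma$.

We use the Frenkel--Kac construction \cite{FK}, with $e^\gamma$ placed in weight $\gamma-\varpi$. It says that $V$ is an irreducible integrable $\widehat\fg$-module of level one, and that the $Y_{\pm\alpha_n}$ are, up to sign, the currents of the root vectors. The polar modes thus generate $\fg[u]$, and $D=D_C$.

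Let $R=\dim D$. By Lemma~\ref{lem:G}, the $G_n$ preserve $D$, so the proof of Proposition~\ref{prop:RH}(b) applies with $D$ in place of $W$. As $y\to\infty$, every summand of $\phi_j(p\,e^\gamma)$ is $O(y^{\la\gamma-\varpi,\beta_j-\gamma\ra})$. Hence $\phi_0,\dots,\phi_R$ are $O(y^{d_0})$ on $D$ for some $d_0\geq0$, uniformly in the power of $t$.

For polynomials $P_j\in\C[[t]][y]$ of degree at most $e$, the condition
\[
\Bigl[\sum_{j=0}^RP_j\phi_j\big|_D\Bigr]_+=0
\]
consists of at most $R(e+d_0+1)$ linear equations in $(R+1)(e+1)$ unknowns. For large $e$ it has a non-zero solution. By uniqueness, $\sum P_j\phi_j$ then vanishes on $D$. Evaluating on $v_0$ gives an equation for $X$ of order at most $R$, polynomial in $y$.

Since $\chi>0$, the dimension constraint shows that each coefficient in the expansion of $X/Z$ in $1/y$ is a polynomial in $t^{2L}$. The equations for $X$ of bounded order and bounded degree in $y$ are thus the solutions of a linear system defined over $\C[t^{2L}]$. This system has a non-zero solution over $\C((t))$, hence one over $\C[t^{2L}]$. After multiplication by a power of $\hbar$, that solution is polynomial in $x$, $q$ and $\hbar$.

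\subsection{Fano targets: the lower bound}

Let $\cN\subset D^*\otimes\F$ be the span of the restrictions $\phi_j|_D$, $j\in\Z$, and let $R'=\dim\cN$. An equation of order $R$, multiplied on the left by powers of $\sz$, gives $R'\le R$ by \eqref{eq:prop}. It remains to prove that $\cN=D^*\otimes\F$.

\smallskip
\emph{Step 1: $\cN$ is stable under $\fg[u]$.}
By \eqref{eq:inter} and $T(y)v_0=yv_0$, the operator $T(y)$ preserves $D\otimes\F$. So $\Theta$ acts semilinearly on $D^*\otimes\F$. The section $C_{j-1}\Theta\phi_j-C_j\phi_{j-1}$ vanishes on $v_0$, hence on $D$. Thus $\Theta\cN\subset\cN$.

Let $\Omega\colon\bigwedge^{R'}D\to\cR[[t]]$ be the exterior product of a basis of $\cN$ chosen among the $\phi_j$. Then $\Theta\Omega=\vartheta\,\Omega$ for some $\vartheta\in\F$. On the part of $\bigwedge^{R'}D$ of level $i$, the operator $T(y)$ is $t^{2i}$ times an invertible matrix over $\C(y)$. Comparing $t$-adic orders, we see that the level $i$ component of $\Omega$ vanishes unless $2i=\ord_t\vartheta$. So $\Omega$ is supported on a single level.

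Now $\Omega$ satisfies the pole conditions for $\bigwedge^{R'}G_n=\exp(-c_nY_n^-)$, where $Y_n^-$ acts by the Leibniz rule. The proof of Proposition~\ref{prop:RH}(c) shows that the kernel of $\Omega$ is stable under every polar mode $E$. Since $E$ changes the level, for homogeneous $v$ at least one of $v$ and $Ev$ lies outside the level that supports $\Omega$. In both cases $\Omega(Ev)=0$. Thus $\Omega\circ E=0$, and so $\cN$ is stable under $E$.

\smallskip
\emph{Step 2: the subspace $V_{\min}\subset V$ of minimal weight contains some $e^{\beta_i}$.}
If $k\le2$, then $\la\gamma,\gamma\ra\ge(m_0+k)|\lev\gamma|=2|\lev\gamma|$. All weights are then non-negative, and we take $i=0$.

If $k=3$, the orders are $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$, and $i=1/\chi$ is an integer. The weight of $e^\gamma$ is the integer
\[
\tfrac12\la\gamma-\varpi,\gamma-\varpi\ra-\frac1{2\chi}.
\]
By \eqref{eq:norm}, $\la\beta_i-\varpi,\beta_i-\varpi\ra$ equals $1$ for $(2,2,n)$ with $n$ odd, and $0$ in the other cases. As this is less than $2$, the weight of $e^{\beta_i}$ is minimal.

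\smallskip
\emph{Step 3.}
By Step 1, the annihilator $\cN^\perp\subset D\otimes\F$ is a $\fg[u]$-submodule. Suppose that it is non-zero. The ideal $u\fg[u]$ lowers the weight, so it kills a non-zero vector of $\cN^\perp$. In the irreducible module $V$ the vectors killed by $u\fg[u]$ form $V_{\min}$, which is an irreducible $\fg$-module. Hence $\cN^\perp\supset V_{\min}$. By Step 2, $\phi_i(e^{\beta_i})=0$ for some $i$, which contradicts \eqref{eq:phi}. So $\cN^\perp=0$.

This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Examples}\label{sec:examples}

Let $C$ have orbifold points of orders $r,s\ge1$, and let $e=\gcd(r,s)$. By Step 2, $D=V_{\min}$. It has a basis indexed by the pairs of subsets of $\Z/r$ and $\Z/s$ that have equally many elements in each class modulo $e$. The least order is therefore
\[
\Bigl(\sum_{i\ge0}\binom{r/e}{i}\binom{s/e}{i}\Bigr)^e=\binom{(r+s)/e}{r/e}^e .
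\]
For $\PP^1[r]$ this is $r+1$, so the equations of \cite{DMNPS} and \cite{CG} have the least possible order.

For the orders $(2,2,2)$ we have $\fg=\mathfrak{sl}_3$, and $\varpi$ is a root. Then $D\cong\fg\oplus\C$ as a $\fg$-module, and the least order is $9$.

For $(2,3,5)$ we have $\fg=E_8$, and $\varpi$ is the fundamental weight at the trivalent node. So $D$ contains the corresponding fundamental representation, whose dimension is $6\,899\,079\,264$.

\end{document}
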